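# Exact Dimensionality Loss in the Hamiltonian Part of Stationary Heat Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a square $\phi^4$ lattice with one hot and one cold Nosé–Hoover particle, the information dimension of the stationary state falls below the phase-space dimension by an amount $\Delta D$. Posch and Hoover estimated numerically the loss $\Delta D_{\mathcal H}$ that remains when the ten thermostated variables are projected out. We prove that $\Delta D_{\mathcal H}=\max(0,\Delta D-10)$ for every lattice of at least $3\times3$ particles and all temperatures and relaxation times. The state must obey the Kaplan–Yorke formula, have a gap at one place in its Lyapunov spectrum, and not be confined to a certain algebraic hypersurface. Without the first two assumptions we prove that the particles at least $\Delta D/2$ bonds from both thermostats show no loss at all.

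## 1. Introduction

Hoover, Posch, Aoki, and Kusnezov [1] found by simulation that two Nosé–Hoover thermostats can remove more phase-space dimensions than they occupy. Posch and Hoover [2] followed this loss $\Delta D$ in square lattices of up to 144 particles and extrapolated it to about 40, against ten thermostated variables. They also estimated the loss $\Delta D_{\mathcal H}$ in the Hamiltonian variables, by weighting each Lyapunov vector with the square of its Hamiltonian component. This gave $\Delta D_{\mathcal H}\approx\Delta D$. Related simulations established the size dependence of $\Delta D$ [3] and found comparable losses in short chains [4].

Counting alone gives $\Delta D-10\le\Delta D_{\mathcal H}\le\Delta D$. We know of no earlier proof that locates $\Delta D_{\mathcal H}$ within this range. Evans, Cohen, Searles, and Bonetto [5] suggested that few-particle distributions are insensitive to the loss, and Bonetto, Kupiainen, and Lebowitz [6] proved a statement of this kind for weakly coupled cat maps. Theorems on typical projections [7] say nothing about a prescribed one. Prescribed projections are understood for self-affine measures. Falconer and Kempton [8] showed in the plane that the Lyapunov dimension formula protects them, and Feng and Xie [9] and Morris and Sert [10] treated typical self-affine measures in any dimension.

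A 144-particle state from [2] shows what is at stake. Its dimension is 543.8 in a 578-dimensional phase space. Its projection into the 568 Hamiltonian dimensions could have any dimension from 533.8 to 543.8. The weighting estimate is 535.3. Under the hypotheses stated below, the true value is 543.8.

We have two aims: (i) to find $\Delta D_{\mathcal H}$ exactly, and (ii) to find how much of the loss survives in the bulk of a large lattice. Sec. 2 relates projected dimensions to the Lyapunov spectrum, and Sec. 3 describes the model. Sec. 4 proves that its tangent dynamics rotates every subspace into general position relative to the thermostated variables. Sec. 5 combines these results to give $\Delta D_{\mathcal H}$. Sec. 6 treats the bulk, and Sec. 7 lists our conclusions and the remaining assumptions.

## 2. Lyapunov Exponents and Projected Dimensions

Let $\Phi_t$ be the flow of an analytic vector field $F$ on an open subset of $\mathbb R^n$, with tangent map $\Phi_t'$. Let $[z]_u$ be the cube containing $z$ in the dyadic grid whose mesh lies in $(e^{-u}/2,e^{-u}]$. A *state* is an ergodic invariant probability measure $\mu$ with two regularity properties.

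1. Its dimension exists pointwise: $\ln\mu([x]_u)=-Du+o(u)$ for almost every $x$. This is known for hyperbolic measures of diffeomorphisms [11], and we assume it.
2. Some function $M(x)\ge1+|x|^2$ has finite average, obeys $|d\ln M/dt|\le M$, and gives the bounds $|F'|\le M(x)$ and $|F''|\le M(x)^2$ within distance $1/M(x)$ of $x$. On a compact attractor a constant will do.

Write $\mathsf H$ for Shannon entropy. If $X$ has law $\mu$, then $\mathsf H([X]_u)=Du+o(u)$. Let $\pi$ keep $m$ coordinates, and let $V$ be its kernel. Define

$$D_\pi=\liminf_{u\to\infty}\frac{\mathsf H([\pi X]_u)}{u},\qquad \Delta D=n-D,\qquad \Delta D_\pi=m-D_\pi .$$

The corresponding upper limit is at most $\min(D,m)$, and each discarded coordinate carries at most one dimension. With $s_+=\max(0,s)$, this gives

$$(\Delta D-(n-m))_+\le\Delta D_\pi\le\Delta D. \tag{1}$$

Let $\lambda_1\ge\dots\ge\lambda_n$ be the Lyapunov exponents, and let $S(s)=\int_0^s\lambda_{\lceil y\rceil}\,dy$ be their interpolated partial sum. The Kaplan–Yorke formula is the statement $S(D)=0$.

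For $b$ not an exponent, let $j(b)$ count the exponents above $b$, and let $E_b(x)$ be the sum of their Oseledets spaces. It is spanned by the first $j(b)$ Gram–Schmidt offset vectors. Put $k(b)=\dim(E_b\cap V)$. Along an orbit $E_b$ moves analytically, so this dimension takes its minimum except at isolated times. By ergodicity it is almost everywhere constant.

A line segment illustrates why such intersections are what matter. If it makes an angle $\theta$ with the retained axis, its projection has dimension one for every $\theta\ne\pi/2$. The weight $\cos^2\theta$ depends on the choice of units and plays no part.

**Theorem 1.** *For every state and every coordinate projection,*

$$\int_{-\infty}^{\infty}\big[\min\{j(b),D\}-k(b)-D_\pi\big]_+\,db\ \le\ S(D). \tag{2}$$

The consequence $S(D)\ge0$ is Ledrappier's bound on the dimension [12]. Our proof refines his covering argument scale by scale.

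*Proof.* Take $a>\max(0,-\lambda_n)$ and levels $b_0>b_1>\dots>b_I=-a$ with spacing $\eta$. Let $b_0>\max(0,\lambda_1)$, and let no level be an exponent. Fix $0<\epsilon<1/2$. There are a constant $C$ and, for each large $t$, a set $G$ of probability at least $1-\epsilon$ on which the following hold, with $y=\Phi_tx$.

- (a) If $|v|\le e^{-Ct}$, then $|\Phi_t(x+v)-y-\Phi_t'(x)v|\le e^{Ct}|v|^2$.
- (b) Every vector $\Phi_t'(x)v$ lies within $Ce^{b_it}|v|$ of $E_{b_i}(y)$.
- (c) On $E_{b_i}(y)$, the map $\pi$ has $j(b_i)-k(b_i)$ singular values above $1/C$.
- (d) Both $\ln\mu([x]_u)$ and $\ln\mu([y]_u)$ equal $-Du+o(u)$, uniformly in $x$ and $t$.

For (a), Markov's inequality lets us assume that $M(x)=O(1)$ and that the integral of $M$ along the orbit segment is $O(t)$. Then $\ln M=O(t)$ on the segment, and Gronwall's inequality applies. Item (b) is Oseledets' theorem, (c) follows from the definition of $k$, and (d) is Egorov's theorem.

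Let $X$ have law $\mu$ conditioned on $G$, and put $Y=\Phi_tX$. By (d), both $[X]_u$ and $[Y]_u$ have entropy $Du+o(u)$. Take $K\ge K_0=C+a+b_0+1$ and set $u_i=(K-b_i)t$.

Given the cube $[X]_{Kt}$, choose a reference point $x\in G$ in it. By (a) and (b), $Y$ lies within $O(e^{-u_i})$ of the plane $y+E_{b_i}(y)$. For $i=0$ this plane is a point. The chain rule therefore gives

$$aDt-o(t)\le \mathsf H\big([Y]_{u_I}\mid[X]_{Kt}\big)\le O(1)+\sum_{i=1}^I h_i,$$

where $h_i=\mathsf H([Y]_{u_i}\mid[Y]_{u_{i-1}},[X]_{Kt})$. There are three bounds on $h_i$:

$$h_i\le j(b_i)\eta t+O(1),\qquad h_i\le D\eta t+o(t),$$

$$h_i\le \mathsf H([\pi Y]_{u_i})-\mathsf H([\pi Y]_{u_{i-1}})+k(b_i)\eta t+O(1).$$

The first counts cubes near the plane. The second drops the conditioning on $X$. For the third, first reveal $[\pi Y]_{u_i}$. By (c), this fixes $Y$ to accuracy $O(e^{-u_i})$ in all but $k(b_i)$ directions.

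Average over $K=K_0+\eta,\dots,K_0+J\eta$. For each $i$ the projected entropies telescope to at most $\mathsf H([\pi Y]_U)$, where $U=(K_0+J\eta+a)t$. This is at most $(1-\epsilon)^{-1}$ times the same entropy without conditioning on $G$.

Let $t\to\infty$ along a sequence for which $U$ realizes the lower limit $D_\pi$. Then let $J\to\infty$, $\epsilon\to0$, and $\eta\to0$, in that order. We obtain

$$aD\le\int_{-a}^\infty\min\{j(b),\,D,\,D_\pi+k(b)\}\,db .$$

Subtract this from the identity $\int_{-a}^\infty\min\{j(b),D\}\,db=S(D)+aD$ and let $a\to\infty$. This gives (2). ∎

## 3. The Two-Dimensional $\phi^4$ Model

We use the model of [2]. There are $N\ge9$ particles of unit mass, with positions $q_i\in\mathbb R^2$, tethered to the sites $a_i$ of a $\sqrt N\times\sqrt N$ lattice. With $r_{ij}=|q_i-q_j|$ and the sum taken over nearest neighbors,

$$\dot q_i=p_i,\qquad \dot p_i=-\kappa_4|q_i-a_i|^2(q_i-a_i)-\kappa_2\sum_j\Big(1-\frac d{r_{ij}}\Big)(q_i-q_j)-\zeta_ip_i .$$

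The friction coefficient $\zeta_i$ vanishes except at two opposite corners, $H$ and $C$, where

$$\dot\zeta_i=\big(|p_i|^2/2T_i-1\big)/\tau^2 .$$

The constants $\kappa_2,\kappa_4,d,\tau,T_H,T_C$ are arbitrary positive numbers.

The phase space has $n=4N+2$ dimensions. In Secs. 4 and 5, $V$ is spanned by the ten corner variables, and $\pi$ keeps the $m=4N-8$ variables of the other particles, which we call *interior*. We write $D_{\mathcal H}$ and $\Delta D_{\mathcal H}$ for the projected dimension and loss.

Property 2 holds, with $M$ a large multiple of $(1+|x|)^2(1+\sum1/r_{ij})$, whenever that function has finite average. The state need not have bounded support.

## 4. Rotation of the Offset Vectors

To use Theorem 1 we must know $k(b)$. Posch and Hoover observed that the offset vectors rotate rapidly and point in nearly random directions. We now prove the part of that picture which we need.

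**Theorem 2.** *For each $N\ge9$ and each choice of the constants there is a nonzero polynomial on phase space, with zero set $Z$, that has the following property. If $x\notin Z$ and $W$ is any subspace of dimension $4N-8$, then $\Phi_t'(x)W\cap V=\{0\}$ except at isolated times.*

The proof follows orbits around branch points in complex time, as in the nonintegrability arguments of Ziglin [13].

*Proof.* Let all variables be complex, with $r_{ij}$ either square root of $(q_i-q_j)\cdot(q_i-q_j)$. Let $\Omega\subset\mathbb C^n$ be the set where no $r_{ij}$ vanishes. Call a pair $(x,W)$ *trapped* if, for some choice of roots, $\det(\pi\Phi_t'(x)|_W)$ vanishes identically in $t$.

The Taylor coefficients of this determinant are polynomials in $x$, the $r_{ij}^{\pm1}$, and the Plücker coordinates of $W$. The Grassmannian is projective, so the points $x$ that occur in trapped pairs form an algebraic subset of $\Omega$. It suffices to show that this subset is not all of $\Omega$. Suppose that it is.

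Below, a map acts on a pair $(x,W)$ by moving $x$ and applying its derivative to $W$.

*Step 1. The limit of high velocities.* Replace $p,\zeta,t$ by $p/\varepsilon,\zeta/\varepsilon,\varepsilon t$, and put $\eta=\varepsilon^2$. This preserves $V$ and turns the vector field into $F_0+\eta F_1$. All the tether and spring forces are in $F_1$.

In the *free flow* $\Phi^0_t$ of $F_0$, the interior particles move uniformly. Each corner obeys

$$\dot q=p,\qquad\dot p=-\zeta p,\qquad\dot\zeta=p\cdot p/(2T_i\tau^2). \tag{3}$$

The free flow preserves $V$.

Let $\Sigma_0$ be the set of limits of trapped pairs as $\eta\to0$. It is algebraic, being a fiber of the closure of an algebraic family. It projects onto $\mathbb C^n$, and each of its pairs has $W\cap V\neq\{0\}$. Choose an irreducible component $\Sigma$ that projects onto $\mathbb C^n$.

Suppose that the flow of a holomorphic vector field preserves $\Sigma_0$ over the complement of a proper analytic set. The field is then tangent to $\Sigma$ at a dense set of smooth points of its domain, so its flow preserves $\Sigma$. This applies to the free flow, because the flow of $F_0+\eta F_1$ preserves trapped pairs.

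*Step 2. A further symmetry for each bond.* For a bond $ij$, write $u=q_i-q_j$ and $v=p_i-p_j$. A *collision* is a point where $u=0$ and $v\cdot v\ne0$. For $x$ near a collision, $r_{ij}^2$ has exactly two zeros along the free orbit in a small fixed disk of complex times. Hence $r_{ij}$ is single-valued on the boundary circle.

Let $f$ be the vector field with components $u/r_{ij}$ along $p_i$ and $-u/r_{ij}$ along $p_j$. Define a holomorphic vector field near the collision by

$$Y(x)=\oint(\Phi^0_t)'(x)^{-1}f(\Phi^0_tx)\,dt. \tag{4}$$

We claim that the flow of $Y$ preserves $\Sigma$.

Outside a proper analytic set, $x$ lies in $\Omega$ and no other bond length vanishes at either of the two zeros. Choose a simple loop based at $t=0$ that encloses these two zeros and no zero of another bond length. Following the orbits of $F_0+\eta F_1$ around it restores every square root and defines a holomorphic map $g_\eta$ near $x$. The only term of $F_1$ that is singular inside the loop is $\kappa_2d\,f$, so

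$$g_\eta=\mathrm{id}\pm\eta\kappa_2d\,Y+O(\eta^2).$$

By analytic continuation of the determinant, $g_\eta$ takes trapped pairs to trapped pairs with the same choice of roots.

Take trapped pairs converging to a given pair of $\Sigma_0$. Pass to a subsequence on which the choice of roots is fixed and $\eta/|\eta|$ converges. For small $s>0$, the iterates $g_\eta^{\lfloor s/|\eta|\rfloor}$ converge, with their derivatives, to the flow of $Y$ along a ray of complex times. That arc lies in $\Sigma_0$, and by analyticity so does the local complex orbit. The claim now follows from Step 1.

*Step 3. Interior bonds.* If both particles are interior, put $\ell=u\wedge v$ and $|v|=(v\cdot v)^{1/2}$. Along the free orbit,

$$r_{ij}^2=|v|^2(t-t_0)^2+\ell^2/|v|^2,\qquad\text{so}\qquad \oint r_{ij}\,dt=\pm\pi i\,\ell^2/|v|^3 .$$

Thus $Y$ is a constant multiple of the Hamiltonian vector field of $\ell^2/|v|^3$.

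Let $R$ and $R_1$ be the commuting linear Hamiltonian fields of $\ell$ and $|v|^2$. The first rotates $u$ and $v$, and the second is nilpotent. Up to a constant, $Y=\alpha R+\beta R_1$, where $\alpha=2\ell/|v|^3$ and $\beta=-3\ell^2/2|v|^5$ are conserved by both fields. The time-$s$ flow and its derivative are therefore $e^{s\alpha R}$ applied to expressions polynomial in $s$.

Substituting this flow into any equation of $\Sigma$ gives an identity $\sum_kP_k(s)e^{ik\alpha s}=0$ with polynomials $P_k$. If $\alpha\ne0$, every $P_k$ vanishes. In particular $\sum_kP_k(0)e^{ik\theta}=0$, which says that the equation still holds after applying $e^{\theta R}$. This is true on an open subset of the irreducible set $\Sigma$. Hence the linear maps $e^{\theta R}$ preserve all of $\Sigma$.

Collect the interior positions and momenta in $2\times(N-2)$ matrices $Q$ and $P$. Let $\mathbf 1$ be the row of ones, and let $c_e=e_i-e_j$ for a bond $e=ij$. Then $R$ acts on both matrices by $Q\mapsto\mathsf JQc_ec_e^{\mathsf T}$, where $\mathsf J$ is a quarter turn of the plane.

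For two bonds sharing a particle, the commutator of these generators is right multiplication by $\pm(c_ec_{e'}^{\mathsf T}-c_{e'}c_e^{\mathsf T})$. The commutator of two such matrices, for the pairs $e,e'$ and $e',e''$, yields the one for $e,e''$ modulo those two. The interior bonds form a connected graph, so we obtain all pairs. Consequently $\Sigma$ is invariant under every *mixing*

$$(Q,P)\mapsto(QO,PO),\qquad O\in SO(N-2),\quad\mathbf 1O=\mathbf 1 .$$

Conjugating $R$ by mixings and summing over an orthonormal basis of $\mathbf 1^\perp$ gives one more symmetry. It rotates all interior positions and momenta about their means. All these maps fix $V$.

*Step 4. Collisions with a corner.* Now take a bond from $H$ to an interior neighbor $j$, at a real collision. There $u/r_{Hj}$ is holomorphic in $t$, so $Y=0$.

In the derivative of (4), the only pole comes from the variation of $u/r_{Hj}$. Its residue is $\pm\hat n\,(\hat n\cdot\delta u)/|v|$, where $\hat n$ is a unit vector normal to $v$. The flow of $Y$ therefore fixes the collision and acts on $W$ by the shears

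$$\delta\mapsto\delta+s\,\psi(\delta)\,z,\qquad \psi(\delta)=\hat n\cdot(\delta q_H-\delta q_j),\qquad z=\hat n\cdot(\partial_{p_H}-\partial_{p_j}).$$

Suppose that $\dim(W\cap V)$ has its smallest value on $\Sigma$. If $z\notin W+V$, the sheared subspace meets $V$ in $W\cap V\cap\ker\psi$ for $s\ne0$. Minimality therefore forces

$$\psi(w)\,\xi(z)=0 \tag{5}$$

for every $w\in W\cap V$ and every covector $\xi$ that annihilates $W+V$. The same holds at the cold corner.

*Step 5. The contradiction.* The smallest value of $\dim(W\cap V)$ is attained over a Zariski-open set of points $x$. We may therefore choose a minimizing pair with $x$ real and such that

- the five rows of $Q,P,\mathbf 1$ are independent;
- both corner momenta are nonzero;
- both corners are very close to the mean interior position.

Choose nonzero $w$ and $\xi$ as in (5). They exist because $W\cap V\ne\{0\}$ and $\dim W+\dim V=n$. We may suppose that $w$ has a nonzero hot part, the cold case being identical.

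Transport $w$ and $\xi$ by the free flow. By (3), the displacement $\delta q_H(t)$ of $w$ cannot vanish identically. Fix a small $t$ at which it is nonzero. The covector has only interior components, and its momentum part is a matrix $\Xi(t)=\Xi_p-t\,\Xi_q$.

A mixing puts particle $j$ at $(Q+tP)c$, with momentum $Pc$. Here $c$ is the $j$th column of $O$, and it can be any unit vector with $\mathbf 1c=1$. Particle $j$ meets the hot corner when $c$ lies in the affine space

$$A=\{c:\ \mathbf 1c=1,\ (Q+tP)c=q_H(t)\}.$$

This space has dimension $N-5\ge4$. It passes close to $\mathbf 1^{\mathsf T}/(N-2)$, so it cuts the unit sphere in a sphere of positive radius. With $v(c)=Pc-p_H(t)$, equation (5) says that on this sphere

$$\big(v(c)\wedge\delta q_H(t)\big)\,\big(v(c)\wedge\Xi(t)c\big)=0 .$$

The first factor is a nonconstant affine function on $A$, so the second vanishes on the whole sphere. Being quadratic, the second factor is a multiple of $|c|^2-1$ on $A$. It also vanishes on the plane $v(c)=0$, whose dimension is $N-7\ge2$, so the multiple is zero.

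It follows that $\Xi(t)c$ is a constant multiple of $v(c)$ on $A$. For some scalar $g(t)$ and some $2\times2$ matrix $B(t)$, then,

$$\Xi(t)=g(t)\big(P-p_H(t)\mathbf 1\big)+B(t)\big(Q+tP-q_H(t)\mathbf 1\big). \tag{6}$$

This holds for an interval of times, and the left side is affine in $t$. Comparing the coefficients of the independent rows shows that $B$ and $g$ are polynomials in $t$, and that $g\,p_H+B\,q_H$ is affine in $t$. By analyticity the last statement holds for all real $t$.

A real solution of (3) moves along a fixed direction $\hat e$, with speed proportional to $\operatorname{sech}\omega(t-t_1)$ for some $\omega>0$. It approaches two different endpoints $q_\pm$ exponentially as $t\to\pm\infty$. The affine function must therefore equal both $B(t)q_+$ and $B(t)q_-$. Hence $B(t)\hat e=0$, and then $g=0$.

Finally, apply a quarter turn to the interior particles about their means, and repeat the argument. The direction $\hat e$ is unchanged. Subtracting row means in (6) shows that $B$ is replaced by $\mathsf JB\mathsf J^{-1}$. So $B$ also annihilates $\mathsf J^{-1}\hat e$, and $B=0$. By (6), $\xi=0$, which is a contradiction. ∎

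## 5. The Hamiltonian Loss $\Delta D_{\mathcal H}$

Call a state *unconfined* if $\mu(Z)<1$. Every state that does not lie in an algebraic hypersurface is unconfined.

**Theorem 3.** *Let $\mu$ be an unconfined state of the square lattice with $N\ge9$. Put $m=4N-8$, and suppose that $\lambda_m>\lambda_{m+1}$. Then*

$$0\le\Delta D_{\mathcal H}-(\Delta D-10)_+\le\frac{S(D)}{\lambda_m-\lambda_{m+1}} . \tag{7}$$

*If the state obeys the Kaplan–Yorke formula, the information dimension of its Hamiltonian projection exists as a limit, and*

$$\boxed{\ \Delta D_{\mathcal H}=\max(0,\ \Delta D-10).\ } \tag{8}$$

*Proof.* For $\lambda_{m+1}<b<\lambda_m$, the space $E_b$ has dimension $m$. By ergodicity almost every orbit leaves $Z$, so Theorem 2 gives $k(b)=0$. On this interval the integrand of (2) is

$$\min(m,D)-D_{\mathcal H}=\Delta D_{\mathcal H}-(\Delta D-10)_+ .$$

This proves (7), and $S(D)=0$ gives (8). The lower limit $D_{\mathcal H}$ then equals the bound $\min(m,D)$ on the upper limit. ∎

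Once $\Delta D\ge10$, the Hamiltonian projection has exactly the dimension of the full attractor.

The difference from the estimate in [2] has a simple source. Take the offset vectors whose indices exceed $D$, and form the $10\times10$ Gram matrix of their thermostated components. The weighting estimate subtracts from $\Delta D$ essentially the *trace* of this matrix. The information dimension subtracts its *rank*, which Theorem 2 shows to be ten.

The table applies (8) to the published losses for $\tau=6$, assuming that the simulated states satisfy Theorem 3. It involves no new computation.

| $N$ | $\Delta D$ from [2] | $\Delta D_{\mathcal H}$ estimated in [2] | $\Delta D_{\mathcal H}$ from (8) |
|---|---|---|---|
| 16 | 18.6 | 16.0 | 8.6 |
| 36 | 24.6 | 22.6 | 14.6 |
| 64 | 29.5 | 27.6 | 19.5 |
| 100 | 32.4 | 30.8 | 22.4 |
| 144 | 34.2 | 32.7 | 24.2 |

The published fit for $\Delta D$ likewise gives $\Delta D_{\mathcal H}=32.7-89/\sqrt N-13.2/\tau$ wherever this is positive. The large-system loss remains positive, but its leading constant is 32.7 in place of 41.2.

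## 6. Large Systems and the Bulk

We now drop the Kaplan–Yorke formula and the gap, and allow other projections. Stationarity means that $\pi\Phi_tX$ has the same law for every $t$, so we may average over a moving family of projections. Ledrappier and Lindenstrauss [14] used this idea for geodesic flows. We combine it with local entropy averages, as in Hochman and Shmerkin [15], and with the following estimate of Gan, Guo, and Wang [16, Sec. 2].

> Let $\gamma(t)$ be a smooth curve on a compact interval, with $\gamma,\dots,\gamma^{(n-1)}$ independent in $\mathbb R^n$. Let $P_t$ be the orthogonal projection onto the span of $\gamma,\dots,\gamma^{(h-1)}$. For $0<\alpha<n$ and $0<\alpha^*<\min(\alpha,h)$ there are $C,\epsilon_0>0$ with the following property. Let $\sigma$ be a measure of mass $|\sigma|$ on the unit ball that gives every ball of radius $r$ mass at most $r^\alpha$. For each $t$ in a $\delta$-net, let $U_t$ be a union of at most $|\sigma|\delta^{-\alpha^*}$ disjoint $\delta$-balls. Then $\delta\sum_t\sigma(P_t^{-1}U_t)\le C|\sigma|\delta^{\epsilon_0}$.

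We use it in entropy form. Suppose that probability measures $\nu_\delta$ on a fixed ball give mass at most $\delta^{-o(1)}r^D$ to every ball of radius $r\ge\delta$. Then the entropy of $P_t\nu_\delta$ at resolution $\delta$, averaged over $t$, is at least

$$\big(\min(D,h)-o(1)\big)\ln(1/\delta). \tag{9}$$

To see this, take $\alpha'<\alpha^*<\alpha<D$ with $\alpha^*<h$. Smooth $\nu_\delta$ at scale $\delta$, and multiply it by $\delta^{o(1)}$ to obtain $\sigma$. At most $\delta^{-\alpha'}$ projected cells have probability above $\delta^{\alpha'}$, and boundedly many families of disjoint balls cover them. By the estimate, their total probability tends to zero on average. Letting $\alpha'$ approach $\min(D,h)$ gives (9).

**Lemma.** *Let $\mu$ be a state, and put $\pi_t=\pi\Phi_t'(x)$. Suppose that for almost every $x$ there is an analytic curve $\gamma(t)$ whose values span $\mathbb R^n$.*

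*(a) If $\gamma,\dots,\gamma^{(h-1)}$ lie in $\ker\pi_t$ for all $t$, then $\Delta D_\pi\le(\Delta D-h)_+$.*

*(b) If they are orthogonal to $\ker\pi_t$ for all $t$, then $D_\pi\ge\min(D,h)$.*

*Proof.* Let $u$ be a large multiple of $\ln2$, and let $\nu_{x,u}$ be the law of $e^u(X-x)$ given $X\in[x]_u$.

Almost every $x$ is a density point of a set on which property 1 holds uniformly. After removal of a vanishing fraction of its mass, $\nu_{x,u}$ therefore satisfies the hypothesis of (9) with $\delta=e^{-u}$. By concavity of entropy, that fraction does not affect the conclusion. The Wronskian of $\gamma$ has finitely many zeros in $[0,1]$, and we apply (9) on compact intervals exhausting their complement.

In case (b), $\pi_t$ determines $P_t$. So the entropy of $\pi_t\nu_{x,u}$ at resolution $e^{-u}$, averaged over $0\le t\le1$, is at least $su-o(u)$, with $s=\min(D,h)$.

In case (a), define a dual curve by $\beta\cdot\gamma^{(i)}=0$ for $i<n-1$ and $\beta\cdot\gamma^{(n-1)}=1$. Differentiation shows that $\beta^{(l)}\cdot\gamma^{(i)}$ is zero for $i+l<n-1$ and is $\pm1$ for $i+l=n-1$. Thus $\beta$ also has nonzero Wronskian, and $\beta,\dots,\beta^{(n-h-1)}$ span the orthogonal complement of $\gamma,\dots,\gamma^{(h-1)}$. The map $\pi_t$ factors through the projection onto this complement and discards $n-h-m$ more dimensions. We get the same entropy bound with

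$$s=\min(D,n-h)-(n-h-m)=m-(\Delta D-h)_+ .$$

On the cube $[x]_u$, the map $\pi\Phi_t$ differs from its linearization by $O(e^{-2u})$. Stationarity gives, for every $t$,

$$\mathsf H([\pi X]_{2u})-\mathsf H([\pi X]_u)\ge\mathsf H\big([\pi\Phi_tX]_{2u}\mid[\pi\Phi_tX]_u,[X]_u\big).$$

Average over $0\le t\le1$ and apply Fatou's lemma in $x$. The right side is then at least $su-o(u)$. Summing over $u,u/2,u/4,\dots$ gives $D_\pi\ge s$. ∎

**Theorem 4.** *Let $\mu$ be an unconfined state of the square lattice with $N\ge9$. Let $\pi$ keep the particles at least $l\ge1$ bonds from both thermostated corners. Then*

$$\Delta D_\pi\le(\Delta D-2l)_+ .$$

*In particular, $\Delta D_{\mathcal H}\le(\Delta D-2)_+$, and the projection has full dimension once $l\ge\Delta D/2$.*

*Proof.* Let $V$ again be the ten corner directions. For almost every $x$, the spaces $\Phi_t'(x)^{-1}V$ together span $\mathbb R^n$. Otherwise they would lie in a hyperplane. Any $(4N-8)$-dimensional subspace of that hyperplane would meet all of them, contrary to Theorem 2.

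Let $V_0\subset V$ consist of the corner momentum and friction directions. We have

$$\frac d{dt}\big(\Phi_t'^{-1}y\big)=\Phi_t'^{-1}(\dot y-F'y),\qquad V_0+F'V_0=V .$$

Hence the spaces $\Phi_t'^{-1}V_0$ also span $\mathbb R^n$. Choose a basis $\Phi_{t_i}'^{-1}y_i$, with $y_i\in V_0$ and distinct times $t_i$. Interpolate the $y_i$ by a polynomial $y(t)$ with values in $V_0$. Then $\gamma=\Phi_t'^{-1}y$ spans $\mathbb R^n$.

It takes two applications of $d/dt-F'$ to cross a bond, one from momentum to position and one from position to the neighbor's momentum. So $\gamma,\dots,\gamma^{(2l-1)}$ lie in $\ker\pi_t$, and part (a) of the Lemma applies. ∎

At most $l(l+1)$ particles are discarded. If $\Delta D$ stays bounded as $N\to\infty$, as the data of [2] indicate, removing a bounded number of particles removes the entire loss. By the counting bound behind (1), every subsystem of the remaining particles has full dimension too.

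The Lemma also gives an exact result for the $\phi^4$ chain, with no assumption beyond properties 1 and 2. Take $N\ge4$ scalar particles with Nosé–Hoover thermostats on the two ends, so that six of the $2N+2$ variables are thermostated. Put $j=\lfloor N/2\rfloor$.

If a tangent solution has $\delta q_j\equiv\delta q_{j+1}\equiv0$, the equations force all $\delta q_i$ and $\delta p_i$ to vanish in turn. They then force $p\,\delta\zeta\equiv0$ at each end. An end momentum cannot vanish identically on a recurrent orbit, because $\zeta$ would decrease forever. So the tangent solution is zero.

The gradients of $q_j\circ\Phi_t$ and $q_{j+1}\circ\Phi_t$ therefore span $\mathbb R^n$. By interpolation, so does one combination $\gamma$ with polynomial coefficients. Time derivatives of $q_j$ and $q_{j+1}$ through order $2j-3$ involve only Hamiltonian variables. Part (b), with $h=2j-2$, gives

$$\Delta D_{\mathcal H}=\Delta D-6\qquad\text{whenever } D\le2\lfloor N/2\rfloor-2 .$$

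Since $D$ never exceeds the Kaplan–Yorke dimension, this condition is met by the spectra reported in [4] for 24 and 32 particles, whose Kaplan–Yorke dimensions are about 15 and 23.

## 7. Conclusions

Under the hypotheses of Theorem 3, the Hamiltonian part of the $\phi^4$ lattice carries exactly the excess of the total loss over the ten thermostated variables. This replaces a numerical estimate by an identity valid at every size. It supports the conclusion of Posch and Hoover that the loss persists in the Hamiltonian variables of large systems, and it corrects their value. Theorem 4 adds that the loss belongs to correlations which reach the neighborhood of the thermostats. Distributions of particles far enough from both corners have full dimension, as the remark of Evans and coauthors would suggest.

We have not proved the Kaplan–Yorke formula, which is also the basis of the numerical values of $\Delta D$. Inequality (7) bounds the error if it fails. Nor have we proved that the simulated attractors have properties 1 and 2, are unconfined, or have $\lambda_m>\lambda_{m+1}$. The size of $\Delta D$ itself remains a numerical input. The general position of the offset vectors is proved in Theorem 2 for the actual equations of motion, at all values of the constants.
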